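\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\DG}{\operatorname{DG}}

\title[The Drinfeld-Gaitsgory functor and the Cartan decomposition]{On the Drinfeld-Gaitsgory functor and the Cartan decomposition}
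\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yom Din proved that the Drinfeld-Gaitsgory functor on conjugation-equivariant $D$-modules on a reductive group $G$ is glued from compositions of parabolic restriction and induction. His proof uses the Vinberg monoid. We give a more elementary proof, in which the filtration comes from the Cartan decomposition $G=KAK$ by cutting the Weyl chamber into its faces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{The filtration theorem}

Lusztig \cite[\S 15]{Lu} defined an involution on the irreducible character sheaves of a reductive group $G$, as an alternating sum of parabolic inductions of parabolic restrictions. Yom Din \cite{Yo} showed that it is induced by the \emph{Drinfeld-Gaitsgory functor} of the category of conjugation-equivariant $D$-modules on $G$. His main theorem, theorem \ref{thm main} below, lifts the alternating sum to a filtration of this functor. The layers are indexed by the subsets $I$ of the set of simple roots, and each is shifted by the dimension $d_I$ of the center of the corresponding Levi subgroup.

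\subsubsection{The existing proof}

The only proof known to us is the one in \cite[\S 7]{Yo}. It compactifies the diagonal of the adjoint quotient by means of the Vinberg monoid. It needs the orbits and stabilizers in the non-degenerate locus of this monoid, the smoothness of the degree map on this locus, the projectivity of its torus quotient (the wonderful compactification), and the smoothness of the group scheme of stabilizers. The layers are then found from the contraction principle and from the Drinfeld-Gaitsgory functor of the classifying stack of a torus. The same geometry is used for $p$-adic groups in \cite{BBK} and for the stack of $G$-bundles in \cite{ChL}. For a Lie algebra version of the involution, see \cite[\S A.4]{Yu}.

\subsection{The argument in short}

We reprove the theorem in full: for all equivariant $D$-modules, over any algebraically closed field of characteristic zero. None of the inputs just listed is used. The only structure theory we need is the Cartan decomposition and the big Bruhat cell.

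\begin{itemize}
\item (section \ref{sec main}) The functors involved have regular holonomic kernels, defined over $\bar{\bbQ}$. So it is enough to work with ordinary sheaves on a complex group.

\medskip

\item (subsection \ref{ssec filt}) The kernel of the Drinfeld-Gaitsgory functor is the compactly supported integral, over $x\in G$, of the graph of conjugation by $x$. We cut the domain of integration into the sets $KA_IK$, where the $A_I$ are the faces of the Weyl chamber. This already is the filtration, and $d_I$ is the dimension of $A_I$.

\medskip

\item (subsection \ref{ssec layers}) Modulo the center, $A_I$ is an open cube. At one vertex of the cube, the graphs converge to the correspondence which defines induction of restriction. The complement of that vertex is a union of half-open intervals, and for this reason contributes nothing.
\end{itemize}

\medskip

The price is a use of the Riemann-Hilbert correspondence. In particular, the argument does not address the $\ell$-adic analogue of the theorem in positive characteristic.

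\subsection{Sources of the ideas}

The theorem and its translation into kernels are due to Yom Din. Restricting equivariance to a compact subgroup and averaging back is the device of Mirkovi\'c, Uzawa and Vilonen \cite{MUV}. The closest use of it that we know is by T.-H. Chen \cite{ChT}, who expresses through Matsuki functors the Drinfeld-Gaitsgory functor of a flag variety modulo a symmetric subgroup. The degeneration of graphs in lemma \ref{lem vertex} is a real, several-parameter form of the interpolating family of Drinfeld and Gaitsgory \cite{DrGa2}; we prove the little we need about it. Lemma \ref{lem rest} is a variant of the usual homotopy argument for conic sheaves (cf. \cite[\S 3.7]{KaSc}).

\section{Notations and conventions}

\subsection{Categories}

The ground field $k$ is algebraically closed of characteristic zero. Categories are stable, and $\Hom$ denotes the complex of morphisms.

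\begin{definition}
An object $x$ is \emph{glued} from the list $x_0,\ldots,x_n$ if there are maps $0=y_{-1}\to y_0\to\cdots\to y_n=x$ such that $y_{i-1}\to y_i$ has cone $x_i$ for each $i$.
\end{definition}

\subsection{Kernels}

Let $X$ be the quotient stack of a variety by an affine algebraic group. We write $D(X)$ for the $DG$-category of all $D$-modules on $X$, and $\omega$ and $C$ for its dualizing and constant objects. By \cite{DrGa1}, the category $D(X\times X)$ is equivalent to that of continuous endo-functors of $D(X)$, a kernel $\calK$ acting by
$$\calF\mapsto (\pi_2)_{\blacktriangle}(\calK\overset{!}{\otimes}\pi_1^!\calF).$$
Here $f_{\blacktriangle}$ is the renormalized direct image. It satisfies base change and the projection formula. It equals $f_*$ when $f$ is \emph{safe}, for instance when the automorphism groups in the fibers of $f$ are unipotent.

\medskip

The Drinfeld-Gaitsgory functor $\DG_{D(X)}$ is the functor with kernel $\Delta_!C$, where $\Delta$ is the diagonal of $X$. For the agreement with the abstract definition, see \cite[Lemma 2.1.3]{GaYo}.

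\subsection{The group}

Let $G$ be a connected reductive group over $k$, with a maximal torus and a Borel subgroup $T\subset B$ and with simple roots $\Sigma$. A subset $I\subset\Sigma$ determines opposite parabolics $P_I\supset B$ and $P_I^-\supset T$, with unipotent radicals $U_I$, $U_I^-$ and common Levi subgroup $G_I$ (so $G_\emptyset=T$). Put
$$d_I:=\dim Z(G_I)=\dim Z(G)+|\Sigma|-|I|.$$
A group always acts on itself by conjugation. The maps
$$G\backslash G\xleftarrow{\ p\ }P_I\backslash P_I\xrightarrow{\ q\ }G_I\backslash G_I$$
and their counterparts $p^-,q^-$ for $P_I^-$ give the functors of parabolic restriction and induction
$$pres_I:=q_*p^!,\qquad pind_I^-:=(p^-)_*(q^-)^!.$$

We write $H$ for the group $G\times G$, and $Y$ for the same variety viewed as an $H$-space under conjugation. Thus kernels live on $\calY:=H\backslash Y=G\backslash G\times G\backslash G$. The subgroup $Q_I:=P_I\times_{G_I}P_I^-$ of $H$ gives a representable map
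$$r_I:Q_I\backslash Q_I\to\calY.$$

\subsection{Sheaves}\label{ssec sheaves}

Let a Lie group $R$ act on a locally closed subset $X$ of a manifold. We write $\Sh(R\backslash X)$ for the bounded below derived category of sheaves of $\bbC$-vector spaces on the quotient stack, that is, the equivariant derived category of \cite{BeLu}. For an invariant locally closed $X'\subset X$, we write $C_{X'}$ for the constant sheaf on $X'$ extended by zero.

\medskip

A map of such stacks gives adjoint functors $(f^*,f_*)$, and isomorphic maps give isomorphic functors. An $R$-equivariant map also gives $(f_!,f^!)$, compatibly with restriction to closed subgroups of $R$. Beyond this formalism we use homotopy invariance (\cite[\S 2.7]{KaSc}, \cite[\S 3.7]{BeLu}):
\begin{equation}\label{eq homotopy}
\calF\xrightarrow{\ \sim\ }f_*f^*\calF
\end{equation}
whenever $f$ is a fiber bundle whose fiber is a Euclidean space or an interval. An example is $R'\backslash X\to R\backslash X$, for a closed subgroup $R'\subset R$ with $R/R'$ a Euclidean space.

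\section{The main result}\label{sec main}

Here we state the theorem and reduce it to a statement about sheaves. Nothing in this reduction depends on the geometry of the filtration.

\subsection{Statement}

\begin{theorem}[Yom Din \cite{Yo}]\label{thm main}
The functor $\DG_{D(G\backslash G)}$ is glued from the list $M_0,\ldots,M_{|\Sigma|}$, where
$$M_i:=\bigoplus_{|I|=i}pind_I^-\circ pres_I\,[-d_I].$$
\end{theorem}

We will prove it in the following form.

\begin{proposition}\label{prp kernel}
The object $\Delta_!C\in D(\calY)$ is glued from the list $\calM_0,\ldots,\calM_{|\Sigma|}$, where
$$\calM_i:=\bigoplus_{|I|=i}(r_I)_*C\,[-d_I].$$
\end{proposition}

\begin{proof}[Proof (of theorem \ref{thm main}, given proposition \ref{prp kernel})]
The fiber product of $q$ and $q^-$ is $Q_I\backslash Q_I$. As $q$ is safe, base change gives $pind_I^-\circ pres_I\cong(e_2)_*e_1^!$, where $e_1,e_2$ are the components of $r_I$. As $e_2$ is safe, the projection formula shows that this functor has kernel $(r_I)_*\omega$. Finally $\omega\cong C$ on $Q_I\backslash Q_I$, which is smooth of dimension $0$. So $\calM_i$ is the kernel of $M_i$.
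\end{proof}

\subsection{Passage to sheaves}\label{ssec passage}

\begin{lemma}\label{lem field}
Let $k'\supset k$ be an algebraically closed field. Proposition \ref{prp kernel} holds for $G$ if and only if it holds for $G_{k'}$.
\end{lemma}

\begin{proof}
Extension of scalars is exact and takes $\Delta_!C$ and $\calM_i$ to their counterparts over $k'$. This gives one direction.

\medskip

For the other, note that $\Hom(\calF,\calG)\otimes_kk'\cong\Hom(\calF_{k'},\calG_{k'})$ for bounded coherent $\calF,\calG\in D(\calY)$. Indeed, this holds on a smooth affine variety, where $\calF$ is a perfect complex over the ring of differential operators. On $\calY$, the complex $\Hom$ is the totalization of the corresponding complexes on the varieties $H^n\times Y$. These are uniformly bounded below, so totalization commutes with $\otimes_kk'$.

\medskip

Hence, if $\calA$ is a $DG$-model of the full subcategory on $\Delta_!C$ and the $\calM_i$, then $\calA\otimes_kk'$ is such a model over $k'$. A gluing amounts to a homotopy equivalence between $\Delta_!C$ and a twisted complex $(\bigoplus\calM_i,\delta)$, where $\delta$ has degree one, strictly lowers $i$, and satisfies $d\delta+\delta^2=0$ \cite{BoKa}. The data ($\delta$, two maps and two homotopies) consist of finitely many morphisms, subject to identities formed from sums, compositions and $d$. If they exist in $\calA\otimes_kk'$, they exist in $\calA\otimes_k\Lambda$ for some finitely generated $k$-subalgebra $\Lambda\subset k'$. The Nullstellensatz provides a $k$-algebra map $\Lambda\to k$, which carries them to a gluing over $k$.
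\end{proof}

The triple $(G,B,T)$ is defined over $\bar{\bbQ}$, which embeds in both $k$ and $\bbC$. By lemma \ref{lem field} we may therefore take $k=\bbC$.

\medskip

The Riemann-Hilbert correspondence (\cite[Chapter 7]{HTT}, and \cite[\S 4]{BeLu} for the equivariant form) identifies the bounded regular holonomic objects of $D(\calY)$ with the bounded algebraically constructible objects of $\Sh(\calY)$. It matches constant objects and commutes with $f_*$ and $f_!$ for representable $f$. Both subcategories are full and closed under shifts and cones, so they contain every term of a gluing of their objects. It thus suffices to prove proposition \ref{prp kernel} in $\Sh(\calY)$.

\section{Proof of proposition \ref{prp kernel}}

From now on $G$ is a complex group with its classical topology. For a closed subgroup $R\subset H$, let
$$\Av_R:\Sh(R\backslash Y)\to\Sh(\calY)$$
be the $*$-direct image along $R\backslash Y\to H\backslash Y$.

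\subsection{The Cartan decomposition}

We recall some textbook facts; see \cite[Chapters IV, VI and VII]{Kn}. Choose a maximal compact subgroup $K\subset G$ containing the maximal compact subgroup of $T$, and put $A:=\exp(\sqrt{-1}\Lie(T\cap K))$. The polar decomposition is a homeomorphism
$$K\times\exp(\sqrt{-1}\Lie K)\xrightarrow{\ \sim\ }G.$$
It shows that $G/K$ is a Euclidean space, and that the space of double cosets of $K$ in $G$ is the closed chamber $\{a\in A:\alpha(a)\le1\text{ for }\alpha\in\Sigma\}$. This chamber is the disjoint union of its faces
$$A_I:=\{a\in A:\ \alpha(a)=1\text{ for }\alpha\in I,\ \ \alpha(a)<1\text{ for }\alpha\in\Sigma-I\}.$$

The centralizer in $K$ of any $a\in A_I$ is $K_I:=K\cap G_I$, a maximal compact subgroup of $G_I$. We embed it diagonally in $H$. If $\kappa_2a\kappa_1^{-1}=a$ with $\kappa_1,\kappa_2\in K$, then uniqueness of the polar decomposition gives $\kappa_1=\kappa_2\in K_I$. Since $K$ is compact, it follows that
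\begin{equation}\label{eq cartan}
G=\bigsqcup_{I\subset\Sigma}KA_IK,\qquad KA_IK\cong(K\times K)/K_I\times A_I.
\end{equation}
For each $i$, the union of the pieces with $|I|\le i$ is open.

\subsection{Filtration by the faces of the chamber}\label{ssec filt}

Consider the map
$$\mu:G\times G\to Y,\qquad\mu(x,g)=(g,xgx^{-1}).$$
It is $H$-equivariant for the action $(h_1,h_2)\cdot(x,g)=(h_2xh_1^{-1},h_1gh_1^{-1})$, and its quotient by $H$ is $\Delta$. As $H/(K\times K)$ is a Euclidean space, \eqref{eq homotopy} gives
$$\Delta_!C\cong\Av_{K\times K}(\mu_!C_{G\times G}).$$
Stratify the variable $x$ by \eqref{eq cartan}. The excision triangles show that $\Delta_!C$ is glued from the list
$$\bigoplus_{|I|=i}\Av_{K\times K}(\mu_!C_{KA_IK\times G}),\qquad i=0,\ldots,|\Sigma|.$$
By \eqref{eq cartan} we have $(K\times K)\backslash(KA_IK\times G)=K_I\backslash(A_I\times G)$. The map $K_I\backslash Y\to(K\times K)\backslash Y$ is proper, so its two direct images agree, and the summand indexed by $I$ is $\Av_{K_I}(\mu_!C_{A_I\times G})$. It remains to prove:

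\begin{claim}\label{clm layer}
$\Av_{K_I}(\mu_!C_{A_I\times G})\cong(r_I)_*C\,[-d_I]$.
\end{claim}

\subsection{Calculation of the layers}\label{ssec layers}

Fix $I$, and put $J:=\Sigma-I$ and $\square:=[0,1]^J$. For $t\in(0,1]^J$, let $a_t$ be the element of $A\cap[G,G]$ with $\alpha(a_t)=t_\alpha$ for $\alpha\in J$ and $\alpha(a_t)=1$ for $\alpha\in I$. It is central in $G_I$. Write $c_t$ for conjugation by $a_t$, and set
$$\Gamma:=\{(t,g,c_t(g)):\ t\in(0,1)^J,\ g\in G\}\subset\square\times Y.$$
This subset is locally closed and $K_I$-invariant.

\medskip

The face $A_I$ is the product of $\{a_t:t\in(0,1)^J\}$ with $A\cap Z(G)\cong\bbR^{\dim Z(G)}$, and $\mu$ does not depend on the second factor. The projection $pr:\square\times Y\to Y$ is proper. Therefore
\begin{equation}\label{eq center}
\mu_!C_{A_I\times G}\cong pr_*C_\Gamma\,[-\dim Z(G)].
\end{equation}
Let $\iota:Y\to\square\times Y$ be the inclusion over the vertex $0$, and let $j$ be the inclusion of its complement. In $\Sh(K_I\backslash Y)$ we have a fiber sequence
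\begin{equation}\label{eq triangle}
\iota^!C_\Gamma\to pr_*C_\Gamma\to pr_*j_*j^*C_\Gamma.
\end{equation}
The next two lemmas deal with its outer terms.

\begin{lemma}\label{lem vertex}
$\iota^!C_\Gamma\cong C_{Q_I}[-|J|]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the support lies in $P_I\times P_I^-$.} Let $(0,g,h)$ be a limit of points $(t_n,g_n,h_n)\in\Gamma$. Then
$$\Ad(g_n)=\Ad(a_{t_n})^{-1}\Ad(h_n)\Ad(a_{t_n}).$$
Write $\Lie G=\Lie P_I\oplus\Lie U_I^-$. The operators $\Ad(a_{t_n})$ are bounded on the first summand, and their inverses tend to $0$ on the second. So the block of $\Ad(g_n)$ going from the first summand to the second tends to $0$. Thus $g$ normalizes $\Lie P_I$, which means $g\in P_I$. Symmetrically, $h\in P_I^-$.

\medskip

\emph{Step 2: a chart.} The big cell $\Omega:=U_I^-G_IU_I\cong U_I^-\times G_I\times U_I$ is open in $G$ and contains $P_I$ and $P_I^-$. By step 1 we may compute over $\Omega\times\Omega$.

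\medskip

In exponential coordinates, $c_t|_{U_I}$ and $c_t^{-1}|_{U_I^-}$ multiply each root vector by a non-constant monomial in $t$. So they extend continuously to all $t\in\square$, and at $t=0$ they send everything to $1$. For $v\in U_I^-$, $l\in G_I$ and $u\in U_I$, define
$$\phi:\square\times\Omega\to\square\times\Omega\times\Omega,\qquad\phi(t,vlu)=\big(t,\ c_t^{-1}(v)\,l\,u,\ v\,l\,c_t(u)\big).$$
This map is $K_I$-equivariant. It has a continuous left inverse, since $l,u$ can be read from the second entry and $v$ from the third. Hence it is a closed embedding. It maps $(0,1)^J\times\Omega$ onto $\Gamma\cap(\square\times\Omega\times\Omega)$, and $\{0\}\times\Omega$ onto $\{0\}\times Q_I$.

\medskip

Over $\Omega\times\Omega$ we therefore have $C_\Gamma\cong\phi_*(C_{(0,1)^J}\boxtimes C_\Omega)$. By base change, $\iota^!C_\Gamma$ is $C_{Q_I}$ tensored with the costalk of $C_{(0,1)^J}$ at $0\in\square$. This costalk is $\bbC[-|J|]$, because $C_{(0,1)^J}[|J|]$ is the dualizing complex of the closed cube.
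\end{proof}

\begin{lemma}\label{lem rest}
$\Av_{K_I}(pr_*j_*j^*C_\Gamma)=0$.
\end{lemma}

\begin{proof}
We may assume $J\neq\emptyset$. Let $S:=\{t\in\square:\max_\alpha t_\alpha=1\}$. For $s\in(0,1]$, write $a_s$ and $c_s$ for $a_{(s,\ldots,s)}$ and $c_{(s,\ldots,s)}$. The map
$$\theta:(0,1]\times S\times Y\to(\square-\{0\})\times Y,\qquad\theta(s,t,g,h)=(st,\,g,\,c_s(h))$$
is a $K_I$-equivariant homeomorphism. Since $c_{st}=c_sc_t$, we have
$$\theta^{-1}(\Gamma)=(0,1)\times\Gamma',\qquad\Gamma':=\{(t,g,c_t(g)):\ t\in S\cap(0,1]^J,\ g\in G\}.$$
So the object in the lemma is the $*$-direct image of $C_{(0,1)\times\Gamma'}$ along
$$K_I\backslash\big((0,1]\times S\times Y\big)\to H\backslash Y,\qquad(s,t,y)\mapsto(1,a_s)\cdot y.$$
The elements $(1,a_s)\in H$ commute with $K_I$. They therefore define an isomorphism between this map of stacks and the map $(s,t,y)\mapsto y$. The latter factors through the projection $\pi:(0,1]\times S\times Y\to S\times Y$, so it suffices to show that $\pi_*C_{(0,1)\times\Gamma'}=0$. Restriction to $s=1$ gives a fiber sequence
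$$\pi_*C_{(0,1)\times\Gamma'}\to\pi_*\pi^*C_{\Gamma'}\to C_{\Gamma'},$$
and its second arrow is inverse to the isomorphism \eqref{eq homotopy}.
\end{proof}

\begin{proof}[Proof (of claim \ref{clm layer})]
Apply $\Av_{K_I}$ to \eqref{eq center} and \eqref{eq triangle}. Since $\dim Z(G)+|J|=d_I$, the two lemmas give
$$\Av_{K_I}(\mu_!C_{A_I\times G})\cong\Av_{K_I}(C_{Q_I})[-d_I].$$
Now $\Av_{K_I}(C_{Q_I})$ is the $*$-direct image of the constant sheaf along
$$K_I\backslash Q_I\to Q_I\backslash Q_I\xrightarrow{\ r_I\ }\calY.$$
The first map has fiber $Q_I/K_I\cong U_I\times U_I^-\times G_I/K_I$, a Euclidean space. By \eqref{eq homotopy}, the direct image is $(r_I)_*C$.
\end{proof}

This proves proposition \ref{prp kernel}, and hence theorem \ref{thm main}.

\end{document}
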